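\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\vv}{\mathbf{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{A short proof of Wilf collapse in permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation class has a \emph{Wilf collapse} if the number of Wilf-equivalence classes among its members of size $n$ is negligible compared with the number of those members. Albert, Jel\'inek and Opler proved that this happens in every class of unbounded growth with finitely many sum-indecomposable permutations. We give a short proof of their theorem, which also shows that the collapse is exponential whenever the class grows exponentially.

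The proof uses no probability. Its main step is an identity for triangular matrices, which yields two words that can replace one another in any context without changing the Wilf class.
\end{abstract}

\section{Introduction}

Each member of a permutation class $\C$ determines a counting sequence, which records how many permutations of each size in $\C$ avoid it. Two members are \emph{Wilf-equivalent in $\C$} if their sequences agree. Symmetry explains at most eight such agreements at a time, yet in many classes the average size of an equivalence class tends to infinity with the size of its members. This is called a \emph{Wilf collapse}.

Albert and Bouvel~\cite{AB} found a collapse among the $312$-avoiding permutations, and Albert and Li~\cite{AL} found one in each class of unbounded growth defined by two forbidden patterns of size three. General criteria were then given by Albert, Jel\'inek and Opler~\cite{AJO}, who treated two further classes in~\cite{AJO2}. We reprove both main theorems of~\cite{AJO}.
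\begin{itemize}
\item A supercritical sum-closed class with an incompatible pair has an exponential Wilf collapse, provided that it is not the class of increasing permutations. See Theorem~\ref{thm-sum}.
\item A class of unbounded growth with finitely many sum-indecomposable permutations has a Wilf collapse. See Theorem~\ref{thm-main}.
\end{itemize}
The second theorem is the difficult one. Its proof in~\cite{AJO} sets aside a proportion $O(1/n)$ of the permutations of size $n$, and so does not give an exponential collapse. Ours does so for every class of exponential growth, and this appears to be new.

Both proofs write permutations as words whose letters are sum-indecomposable permutations. The argument in~\cite{AJO} shows that a random word has a stretch in which certain local changes preserve the Wilf class. Finding that stretch takes a comparison of prefix and suffix decompositions, a notion of typical word, and estimates for a Boltzmann sampler. For classes of exponential growth we instead construct a change that is valid \emph{wherever} it can be made. The lexicographically first member of each Wilf class must then omit a fixed factor, and such words are exponentially rare. Classes of polynomial growth need only a direct bijection. The only outside results used are the lemmas of Higman and Fekete.

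Several ingredients come from~\cite{AJO}, and we prove each of them again: the encoding by words, greedy embedding, the exchange used for sum-closed classes, and the finite automaton with its loop alphabets. The idea that long runs must embed into long runs in the polynomial case is also theirs, as is the exchange of $aaba$ with $abaa$, which we iterate. Wilf classes are bounded directly by a generating function in~\cite{AJO2}, and our division into two cases is an instance of the dichotomy of Kaiser and Klazar~\cite{KK}. The matrix identity is a variant of the laws of Mal'cev~\cite{Mal} and of Neumann and Taylor~\cite{NT} for nilpotent groups. Identities of such matrices are studied in~\cite{Vol,HLV}, and we claim novelty only for the application.

Section~\ref{sec-basic} fixes the notation, and Section~\ref{sec-words} contains four small lemmas. The two theorems are proved in Section~\ref{sec-wilf}, and Section~\ref{sec-concluding} comments on the limits of the method.

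\section{Basic definitions}\label{sec-basic}

See Vatter~\cite{Vat} for background. We write $|\pi|$ for the size of a permutation $\pi$, and $\pi\le\tau$ if $\tau$ \emph{contains} $\pi$, that is, has a subsequence in the same relative order as $\pi$. A \emph{class} is a non-empty set of permutations closed downwards under containment. It always includes the empty permutation. The \emph{sum} $\pi\oplus\tau$ is $\pi$ followed by a copy of $\tau$ with all values raised by $|\pi|$. Every permutation is uniquely a sum of \emph{sum-indecomposable} ones, meaning non-empty permutations that are not sums of two smaller ones.

Fix a class $\C$, and let $\A$ be the set of its sum-indecomposable members, which we call \emph{letters}. We identify a word $a_1\cdots a_k\in\A^*$ with the permutation $a_1\oplus\cdots\oplus a_k$. Its \emph{length} is $k$, and its \emph{size} is $|a_1|+\cdots+|a_k|$. Thus $\C\subseteq\A^*$, and $\C$ is \emph{sum-closed} if equality holds. A \emph{factor} of a word is a string of consecutive letters in it. The permutations $1$ and $21$, regarded as letters, are written $\one$ and $\two$. Every letter other than $\one$ contains $\two$.

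In an occurrence of one word in another, each letter of the first lies inside a single letter of the second, because it is indecomposable. The order of the letters is weakly preserved. This gives the following.

\begin{observation}\label{obs-split}
We have $W\le V_1V_2$ if and only if $W=W_1W_2$ for some words $W_1\le V_1$ and $W_2\le V_2$.
\end{observation}

All generating functions count by size. For a class $\D\subseteq\C$ and a word $W\in\A^*$, put
\[
I_\D(W)=\sum_{V\in\D,\ W\le V}x^{|V|},\qquad I(W)=I_\C(W).
\]
The series $I(W)$ is zero if $W\notin\C$, and otherwise has lowest term $x^{|W|}$. By taking complements, two members $W,W'$ of $\C$ are Wilf-equivalent exactly when $I(W)=I(W')$. In that case they have the same size. Let $c_n$ be the number of members of $\C$ of size $n$, and let $w_n$ be the number of \emph{Wilf classes} (equivalence classes) that they form.

\begin{definition}
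A \emph{Wilf collapse} occurs in $\C$ if $w_n=o(c_n)$. It is \emph{exponential} if $w_n=o(r^nc_n)$ for some $0<r<1$.
\end{definition}

\section{Preliminaries on words}\label{sec-words}

A word $V\in\A^*$ is a \emph{minimal container} of $X$ if $V$ contains $X$ but no proper prefix of $V$ does. Every word containing $X$ has exactly one prefix that is a minimal container of $X$. The first lemma says what happens if we cut there.

\begin{lemma}\label{lem-cut}
Let $X$ be a word ending in the letter $a$, and let $V$ be a minimal container of $X$, ending in the letter $c$. Given a word $Z$, write $Z=Z_1Z_2$, where $Z_1$ is the longest prefix of $Z$ with $XZ_1\le V$. Then
\begin{enumerate}
\item[(i)] $aZ_1\le c$;
\item[(ii)] for any word $V'$, we have $XZ\le VV'$ if and only if $Z_2\le V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V=V_0c$ and $XZ_1=W_1W_2$ with $W_1\le V_0$ and $W_2\le c$. Since $X\not\le V_0$, the word $W_1$ is a proper prefix of $X$. So $aZ_1$ is a suffix of $W_2$, proving~(i).

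In (ii), sufficiency is clear. Conversely, if $XZ=W_1W_2$ with $W_1\le V$ and $W_2\le V'$, then $W_1$ is a prefix of $XZ_1$, and so $Z_2$ is a suffix of $W_2$.
\end{proof}

\subsection{Counting representatives}

Fix any linear order on $\A$, and compare words lexicographically.

\begin{definition}
A word $P$ is \emph{reducible} if there is a lexicographically earlier word $P'$ of the same length such that
\[
I(XPY)=I(XP'Y)\quad\text{for all }X,Y\in\A^*.
\]
\end{definition}

\begin{lemma}\label{lem-first}
The lexicographically first member of a Wilf class has no reducible factor.
\end{lemma}

\begin{proof}
If $XPY\in\C$ and $P$ is reducible, then $I(XP'Y)=I(XPY)\ne0$. So $XP'Y$ belongs to $\C$ and is an earlier member of the same Wilf class.
\end{proof}

Let $\L\subseteq\A$ have generating function $L(x)$. We call $\L$ \emph{supercritical} if $1<L(x)<\infty$ for some $x>0$. In that case $L(x)=1$ has a unique positive solution $\rho_\L$, and $L$ is finite and continuous in a neighbourhood of it. Every finite non-empty $\L$ is supercritical.

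\begin{lemma}\label{lem-count}
Let $\L\subseteq\A$ be supercritical, with $\one\in\L$.
\begin{enumerate}
\item[(i)] For any non-empty $P\in\L^*$, the generating function of the words in $\L^*$ without the factor $P$ converges at some $x>\rho_\L$.
\item[(ii)] If $\L^*\subseteq\C$ and $\sum w_nx^n$ converges at some $x>\rho_\L$, then $\C$ has an exponential Wilf collapse.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P$ have length $k$. A word without the factor $P$ consists of blocks of length $k$, all different from $P$, followed by fewer than $k$ letters. For $x>0$ the generating function is therefore at most
\[
\bigl(1+L(x)+\cdots+L(x)^{k-1}\bigr)\sum_{j\ge0}\bigl(L(x)^k-x^{|P|}\bigr)^j.
\]
The ratio of this geometric series is less than $1$ at $x=\rho_\L$, and hence also for slightly larger $x$.

(ii) Let $\ell_n$ count the words of size $n$ in $\L^*$. Since $\ell_n\ge1$ and $\ell_{m+n}\ge\ell_m\ell_n$, Fekete's lemma says that $\ell_n^{1/n}$ has a limit. The limit is $1/\rho_\L$, because $\sum\ell_nx^n=\sum_j L(x)^j$ has radius of convergence $\rho_\L$. Now $c_n\ge\ell_n$ and $w_n=O(x^{-n})$, so $w_n=o(r^nc_n)$ whenever $\rho_\L/x<r<1$.
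\end{proof}

\subsection{An identity for triangular matrices}

For two words, or two square matrices of the same order, $A_0$ and $B_0$, define
\begin{equation}\label{eq-swap}
A_{k+1}=A_kA_kB_kA_k,\qquad B_{k+1}=A_kB_kA_kA_k.
\end{equation}
If $A_0$ and $B_0$ are distinct words of equal length, then so are $A_k$ and $B_k$ for every $k$. For suitable matrices, however, the difference disappears.

\begin{lemma}\label{lem-matrix}
Let $A_0$ and $B_0$ be upper triangular $s\times s$ matrices over a commutative ring. Suppose there is a set $\Gamma$ of indices such that the diagonal of each matrix is constant on $\Gamma$ and zero outside $\Gamma$. Then $A_s=B_s$.
\end{lemma}

\begin{proof}
The hypotheses pass to products, so they hold for all $A_k$ and $B_k$. Put $\Delta_k=B_k-A_k$. We show by induction that the $(i,j)$ entry of $\Delta_k$ vanishes whenever $j-i<k$. For $k=0$ this is triangularity. Next,
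\[
\Delta_{k+1}=A_k(\Delta_kA_k-A_k\Delta_k)A_k.
\]
As $A_k$ is upper triangular, the entries of $\Delta_{k+1}$ with $j-i<k$ vanish. Those with $j-i=k$ equal $\alpha_i\alpha_j(\alpha_j-\alpha_i)(\Delta_k)_{ij}$, where $\alpha_1,\dots,\alpha_s$ is the diagonal of $A_k$. They vanish too, since either $\alpha_i=\alpha_j$ or one of the two is zero. Taking $k=s$ gives $\Delta_s=0$.
\end{proof}

\section{Wilf collapse}\label{sec-wilf}

Except for classes of polynomial growth, the plan is to find reducible words and then apply Lemmas~\ref{lem-first} and~\ref{lem-count}. We begin with the sum-closed case, which shows the plan in its simplest form. It is not needed for Theorem~\ref{thm-main}.

\subsection{Sum-closed classes}

A sum-closed class is called supercritical if its alphabet $\A$ is. An ordered pair of letters $(a,b)$ is \emph{incompatible} if no letter contains $ab$.

\begin{theorem}[{\cite[Theorem 4.1]{AJO}}]\label{thm-sum}
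Let $\C$ be a supercritical sum-closed class other than the class of increasing permutations. If $\C$ has an incompatible pair, then it has an exponential Wilf collapse.
\end{theorem}

\begin{proof}
Let $(a,b)$ be incompatible, and let $J(X)$ be the generating function of the minimal containers of $X$. If $X$ ends in $a$ and $Z$ begins with $b$, then the word $Z_1$ of Lemma~\ref{lem-cut} is empty, and so $I(XZ)=J(X)I(Z)$. Both $\one$ and $\two$ are letters, so we may put $S=b\one a$ and $T=b\two a$. For all words $X$ and $Y$,
\[
I(XaSTbY)=J(Xa)\,J(S)\,J(T)\,I(bY)=I(XaTSbY).
\]
Hence one of $aSTb$ and $aTSb$ is reducible. By Lemmas~\ref{lem-first} and~\ref{lem-count}(i), the series $\sum w_nx^n$ converges at some $x>\rho_\A$, and Lemma~\ref{lem-count}(ii) applies.
\end{proof}

\subsection{Classes with finitely many sum-indecomposables}

The first assertion below is~\cite[Theorem 4.3]{AJO}.

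\begin{theorem}\label{thm-main}
If $\C$ has finitely many sum-indecomposable permutations and $c_n$ is unbounded, then $\C$ has a Wilf collapse. More precisely, the collapse is exponential if $\two^m\in\C$ for every $m$. Otherwise $c_n$ grows polynomially and $w_n=O(c_n/n)$.
\end{theorem}

From now on $\A$ is finite, and $K$ is the largest size of a letter. Higman's lemma~\cite{Hig} states that any set of words over a finite alphabet has finitely many minimal members in the subsequence order. Applied to $\A^*\setminus\C$, it gives a finite set $F$ of words such that
\begin{equation}\label{eq-F}
W\in\C\quad\Longleftrightarrow\quad\text{no word of $F$ is a subsequence of $W$}.
\end{equation}

For a class $\D\subseteq\C$, put $\D/X=\{V\in\A^*: XV\in\D\}$. This is either empty or a subclass of $\D$, and $(\D/X)/Y=\D/(XY)$. The non-empty sets $\C/X$ are called \emph{states}, and $\C$ itself is one. The \emph{loop alphabet} of a state $\D$ is $\L_\D=\{a\in\A:\D/a=\D\}$.

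\begin{lemma}\label{lem-states}
There are finitely many states. For each state $\D$, we have $\D/V=\D$ if and only if $V\in\L_\D^*$. Moreover $\L_\D^*\subseteq\C$, and $\L_\D$ is closed downwards in $\A$.
\end{lemma}

\begin{proof}
By~\eqref{eq-F}, the set $\C/X$ depends only on which prefixes of words of $F$ are subsequences of $X$. This leaves finitely many possibilities. The sets $\D/X$ decrease weakly as $X$ runs through the prefixes of $V$, which gives the second statement. If $V\in\L_\D^*$, then $\D/V=\D$ includes the empty word, so $V\in\D\subseteq\C$. Finally, $b\le a$ implies $\D/a\subseteq\D/b\subseteq\D$.
\end{proof}

Call an alphabet $\L\subseteq\A$ \emph{maximal} if it is maximal under inclusion subject to $\L^*\subseteq\C$. Such an alphabet is closed downwards in $\A$, because $\C$ is a class. The next proposition is the main step.

\begin{proposition}\label{pro-red}
If $\L$ is a maximal alphabet with $\one,\two\in\L$, then some word of $\L^*$ is reducible.
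\end{proposition}

\begin{proof}
Let $\Omega$ be the set of pairs $(\D,i)$, where $\D$ is a state and $1\le i\le K$. Order it linearly so that $(\D,i)$ precedes $(\E,j)$ whenever $\D\supsetneq\E$, or $\D=\E$ and $i<j$. To each word $Y$ attach the column vector
\[
\vv(Y)=\bigl(I_\D(\one^iY)\bigr)_{(\D,i)\in\Omega}.
\]

\emph{A linear relation.} Let $V$ be a minimal container of a non-empty word $X$. By Lemma~\ref{lem-cut}(i), the longest prefix of $X\one^K$ contained in $V$ is $X\one^{K-j}$ for some $1\le j\le K$. Call $j$ the \emph{deficit} of $V$. By Lemma~\ref{lem-cut}(ii), $VV'$ contains $X\one^KY$ if and only if $V'$ contains $\one^jY$. Also $VV'\in\D$ if and only if $V'\in\D/V$. Hence, for every state $\D$,
\begin{equation}\label{eq-linear}
I_\D(X\one^KY)=\sum_{(\E,j)\in\Omega}J(\D,X;\E,j)\,I_\E(\one^jY),
\end{equation}
where $J(\D,X;\E,j)$ is the generating function of the minimal containers $V$ of $X$ that have deficit $j$ and satisfy $\D/V=\E$. These coefficients do not depend on $Y$. For a word $S$, let $M_S$ be the matrix over $\mathbb{Z}[[x]]$ with entry $J(\D,\one^iS;\E,j)$ in row $(\D,i)$ and column $(\E,j)$. Taking $X=\one^iS$ in~\eqref{eq-linear} gives
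\begin{equation}\label{eq-transfer}
\vv(S\one^KY)=M_S\,\vv(Y).
\end{equation}

\emph{Triangularity.} Let $a$ be a letter of largest size in $\L$, and let $S\in\L^*$ be any word that uses every letter of $\L$ and ends in $a$. Suppose that a word $V$ is counted by the entry of $M_S$ in row $(\D,i)$ and column $(\E,j)$. Then $\E=\D/V\subseteq\D$.

Suppose further that $\E=\D$, so that $V\in\L_\D^*$. Since $S\le V$, each letter of $\L$ is contained in a letter of $\L_\D$. Lemma~\ref{lem-states} gives $\L\subseteq\L_\D$, and then maximality gives $\L=\L_\D$. The last letter of $V$ is therefore too small to contain $a\one$, and so $j=K$ by Lemma~\ref{lem-cut}(i).

It follows that $M_S$ is upper triangular, and that its diagonal vanishes outside
\[
\Gamma=\{(\D,K):\L_\D=\L\}.
\]
At each index in $\Gamma$, the diagonal entry counts exactly those minimal containers of $\one^KS$ that lie in $\L^*$. So the diagonal is constant on $\Gamma$.

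\emph{The exchange.} Form words $S\ne T$ by listing the letters of $\L$ in two different orders and appending $a$. Apply~\eqref{eq-swap} $|\Omega|$ times to the words $S\one^K$ and $T\one^K$. The results are distinct words $Q,Q'\in\L^*$ of equal length. By Lemma~\ref{lem-matrix}, the corresponding two products of $M_S$ and $M_T$ are equal. Repeated use of~\eqref{eq-transfer} therefore gives $\vv(QY)=\vv(Q'Y)$ for every $Y$. Now apply~\eqref{eq-linear} with $\D=\C$ and with $X\one$ in place of $X$, to obtain
\[
I(X\one^{K+1}QY)=I(X\one^{K+1}Q'Y)\quad\text{for all }X,Y\in\A^*.
\]
Thus one of $\one^{K+1}Q$ and $\one^{K+1}Q'$ is reducible.
\end{proof}

\begin{proposition}\label{pro-exp}
If $\two^m\in\C$ for every $m$, then $\C$ has an exponential Wilf collapse.
\end{proposition}

\begin{proof}
Here $\{\one,\two\}^*\subseteq\C$, so neither $\emptyset$ nor $\{\one\}$ is maximal. Every maximal alphabet $\L$ therefore includes $\one$ and $\two$, and there is a reducible word $P_\L\in\L^*$. Let $G(x)$ be the sum, over all maximal $\L$, of the generating functions of the words in $\L^*$ without the factor $P_\L$. Let $\rho$ be the least of the numbers $\rho_\L$. By Lemma~\ref{lem-count}(i), $G$ converges at some $x>\rho$.

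Let $q$ be the number of states. As $X$ runs through the prefixes of a word $W\in\C$, the state $\C/X$ decreases weakly, so it changes fewer than $q$ times. Hence
\[
W=U_0t_1U_1\cdots t_kU_k,\qquad k<q,
\]
where each $t_i$ is a letter and each $U_i$ is a word over a loop alphabet. By Lemma~\ref{lem-states}, every loop alphabet lies in a maximal alphabet. If $W$ is the first member of its Wilf class, then each $U_i$ is counted by $G$, by Lemma~\ref{lem-first}. Writing $A(x)$ for the generating polynomial of $\A$, we get
\[
\sum_n w_nx^n\le\sum_{k<q}A(x)^kG(x)^{k+1}<\infty.
\]
Now apply Lemma~\ref{lem-count}(ii) to a maximal $\L$ with $\rho_\L=\rho$.
\end{proof}

\begin{proposition}\label{pro-poly}
If $\two^m\notin\C$ for some $m$, and $c_n$ is unbounded, then there is an integer $D\ge2$ such that $c_n=\Theta(n^{D-1})$ and $w_n=O(n^{D-2})$.
\end{proposition}

\begin{proof}
Every word in $\C$ has the form $\one^{n_0}b_1\one^{n_1}\cdots b_k\one^{n_k}$, with $k<m$, all $n_i\ge0$ and all $b_i\ne\one$. Call the factors $\one^{n_i}$ its \emph{runs}. Let $N\ge1$ bound the lengths of the words in $F$, and put $H=m(K+N)$. A run is \emph{long} if its length is at least $N$, and \emph{huge} if its length is at least $H$. Lengthening a long run creates no new subsequence of length at most $N$, so by~\eqref{eq-F} it preserves membership of $\C$. Let $D$ be the greatest number of long runs in a word of $\C$.

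The \emph{shape} of a word in $\C$ is obtained by shortening each huge run to length $H$. There are finitely many shapes. A shape with $d\ge1$ huge runs belongs to $\Theta(n^{d-1})$ words of size $n$ in $\C$, and a shape with none belongs to just one word. The greatest value of $d$ is $D$, since long runs can be made huge. As $c_n$ is unbounded, we conclude that $D\ge2$ and $c_n=\Theta(n^{D-1})$. Moreover, all but $O(n^{D-2})$ words of size $n$ in $\C$ have $D$ huge runs.

Let $W\in\C$ have $D$ huge runs, and consider an occurrence of $W$ in some $V\in\C$. The part of $V$ outside its long runs has size less than $H$. So each huge run of $W$ sends at least one letter into a long run of $V$. Two different runs of $W$ cannot use the same run of $V$, as they are separated by a letter other than $\one$. By the choice of $D$, it follows that
\begin{itemize}
\item[($*$)] $V$ has exactly $D$ long runs, and for each $i$ some letter of the $i$th huge run of $W$ is sent into the $i$th long run of $V$.
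\end{itemize}

Let $W'$ be obtained by adding a letter $\one$ to the $i$th huge run of $W$. Then ($*$) holds for $W'$ as well. If $W\le V\in\C$, then adding $\one$ to the $i$th long run of $V$ gives a word of $\C$ containing $W'$: duplicate the letter supplied by ($*$) together with its image. If $W'\le V'\in\C$, then removing $\one$ from the $i$th long run of $V'$ gives a word of $\C$ containing $W$: delete that letter together with its image. By ($*$) the new word still has $D$ long runs, so the shortened run is still long, and the two operations are mutually inverse. Thus $I(W')=xI(W)$.

Iterating gives $I(W)=x^{|W|-|W_0|}I(W_0)$, where $W_0$ is the shape of $W$. So the words of size $n$ with $D$ huge runs form at most one Wilf class for each shape, and $w_n=O(1)+O(n^{D-2})=O(n^{D-2})$.
\end{proof}

Theorem~\ref{thm-main} follows from Propositions~\ref{pro-exp} and~\ref{pro-poly}.

\section{Concluding remarks}\label{sec-concluding}

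Since $w_n\ge1$ in an infinite class, exponential collapse requires exponential growth. Theorem~\ref{thm-main} shows that, when there are finitely many sum-indecomposables, nothing more is required.

The method depends on having finitely many states and on a bound for how much of a pattern one letter can absorb. It gives no information on the questions raised in~\cite{AJO} about the $321$-avoiding and the skew-merged permutations. It is also quantitatively weak. The reducible word of Proposition~\ref{pro-red} has length exponential in the number of states, so the resulting constant $r$ is very close to~$1$.

\begin{question}
For a class with finitely many sum-indecomposables, can $\limsup w_n^{1/n}$ be computed from $\A$ and $F$? When is it equal to $1$?
\end{question}

\end{document}
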